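# Theta series and the versal deformation of the $n$-gon

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives a short proof of Stevens' equations for the versal deformation of an $n$-gon in $\mathbf P^{n-1}$. Near each vertex the equations are solved explicitly by theta series. Flatness and versality are both read off from these solutions, and no syzygy is computed. The last section derives the equations of cusp singularities.

&nbsp;

Quadratic equations for elliptic curves of degree $n$ in $\mathbf P^{n-1}$ go back to Bianchi, Klein and Hurwitz; see [K–F], and [K–K] for a recent treatment. In the limit such a curve becomes an $n$-gon. Stevens [St] showed that inserting suitable monomials in parameters $t_0,\dots,t_{n-1}$ into the classical equations gives the versal deformation of this $n$-gon. The substitution $t_\nu=X_\nu^{a_\nu-2}$ then yields equations for every cusp singularity of multiplicity $n\ge4$.

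His proof, the only one I know, works with the relations between the equations. It compares the equations with Klein's by a coordinate change involving roots of the $t_\nu$, and takes the existence of the coefficients from $q$-expansions of modular forms. It then establishes two families of syzygies and shows that they lift those of the $n$-gon. Finally it finds the local structure at a vertex by eliminating $n-3$ coordinates one after another. Stevens also glues charts $xy=t_\nu$ into an abstract family, but he does not express the $X_\alpha$ in these charts.

Doing just that replaces all these steps. On the chart $xy=t_0$ take the sequence of monomials
$$
\dots,\quad t_{-1}^2t_{-2}\,y^3,\quad t_{-1}\,y^2,\quad y,\quad 1,\quad x,\quad t_1x^2,\quad t_1^2t_2\,x^3,\quad\dots
$$
and add them up by residue classes modulo $n$. By Weierstrass' three-term identity the $n$ sums satisfy the equations. For $t=0$ they reduce to $1,x,0,\dots,0,y$, so they parametrise the $n$-gon near a vertex. Nakayama's lemma now shows that the family is flat and is given at this vertex by $xy=t_0$. Versality follows.

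The series themselves are not new. They are the theta functions of Mumford's construction [Mu], surveyed in [EGS]. The closest work after [St] is that of Lekili and Polishchuk [L–P], who construct the $n$-parameter Tate curve as a quotient of a formal toric scheme and compute its homogeneous coordinate ring with theta functions. The idea of proving flatness by lifting a monomial basis with theta functions appears in the work of Gross, Hacking and Keel [GHK]. What I add is that the germs of these series at the vertices suffice for Stevens' theorem. The proof needs no glueing, quotient or algebraisation, and no knowledge of the ideal of a smooth elliptic curve.

Section 1 proves the one identity that is needed. Section 2 contains the theorem, whose proof is complete at the end of (2.2). A complement shows that other solutions of the equations for the coefficients serve equally well. Section 3 applies the theorem to cusps.

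## 1. The three-term identity

**(1.1)** Fix $n\ge4$. For $0<|T|<1$ put $q=T^n$ and
$$
\theta(u)=\sum_{r\in\mathbf Z}(-1)^rq^{r(r-1)/2}u^r,\qquad
\langle u,v\rangle=u^{-1}\,\theta(uv)\,\theta(u/v).
$$
The following identity and its proof are classical; see [Ko] for the history.

**Lemma** (Weierstrass). *For all $u,v_1,v_2,v_3\in\mathbf C^*$,*
$$
\langle v_3,v_2\rangle\langle u,v_1\rangle-\langle v_3,v_1\rangle\langle u,v_2\rangle+\langle v_2,v_1\rangle\langle u,v_3\rangle=0 .
$$

*Proof.* Multiply out the two series in $\langle u,v\rangle$, with summation indices $r,r'$, and put $a=r+r'-1$, $b=r-r'$. Then $(a,b)$ runs through all pairs of opposite parity, so
$$
\langle u,v\rangle=\sum_{a+b\ \rm odd}(-1)^bq^{(a^2+b^2-1)/4}u^av^b=g(u)f(v)-f(u)g(v),
$$
where $f(u)=\sum_{a\ \rm even}q^{a^2/4}u^a$ and $g(u)=\sum_{a\ \rm odd}q^{(a^2-1)/4}u^a$. Thus $\langle u,v\rangle$ is a $2\times2$ determinant, and the identity is the Plücker relation. ∎

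**(1.2)** For $0<\alpha<n$ define
$$
s_\alpha=(-1)^{n(\alpha+1)}\theta(T^\alpha)=(-1)^{n(\alpha+1)}\sum_{r\in\mathbf Z}(-1)^rT^{r\alpha+nr(r-1)/2}.
$$
The exponent of $T$ is positive for $r\ne0$. So $s_\alpha$ is holomorphic on $|T|<1$, with $s_\alpha(0)=(-1)^{n(\alpha+1)}$. Replacing $r$ by $-r$ gives $s_{n-\alpha}=(-1)^ns_\alpha$.

From now on the indices $h,i,j,k,l$ in one formula are all integers or, only for even $n$, all in $\frac12+\mathbf Z$. In the second case fix a square root of $T$. The $s_\alpha$ always occur in pairs $s_{k+j}s_{k-j}$, in which the signs $(-1)^{n(\alpha+1)}$ cancel.

Let $0\le i<j<k\le n/2$ and write $\Theta_m(u)=\theta(uT^m)\theta(uT^{-m})$. The Lemma with $(v_1,v_2,v_3)=(T^i,T^j,T^k)$, multiplied by $uT^k$, reads
$$
s_{k+j}s_{k-j}\,\Theta_i(u)-s_{k+i}s_{k-i}\,\Theta_j(u)+T^{k-j}s_{j+i}s_{j-i}\,\Theta_k(u)=0. \tag{1}
$$
Putting $u=T^l$ gives, for $0\le i<j<k<l\le n/2$,
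$$
s_{l+i}s_{l-i}s_{k+j}s_{k-j}-s_{k+i}s_{k-i}s_{l+j}s_{l-j}+T^{k-j}s_{j+i}s_{j-i}s_{l+k}s_{l-k}=0. \tag{2}
$$

## 2. The deformation of the $n$-gon

**(2.1)** The indices of the coordinates $X_\alpha$ on $\mathbf P^{n-1}$ and $t_\alpha$ on $S=(\mathbf C^n,0)$ are read modulo $n$. Let $P_\nu$ be the coordinate points of $\mathbf P^{n-1}$. The $n$-gon $Y$ is the union of the lines $P_\nu P_{\nu+1}$. Its ideal is generated by the monomials $X_\alpha X_\beta$ with $\alpha-\beta\not\equiv0,\pm1$.

Put $T=t_0\cdots t_{n-1}$, and $T_a^b=t_at_{a+1}\cdots t_b$ for integers $a\le b$. For $0\le i<j<k\le n/2$ consider the quadric
$$
\begin{aligned}
F^h_{ijk}={}&s_{k+j}s_{k-j}\Bigl(\prod_{m=i}^{j-1}T_{h-m}^{h+m}\Bigr)X_{h+i}X_{h-i}-s_{k+i}s_{k-i}X_{h+j}X_{h-j}\\
&+s_{j+i}s_{j-i}\Bigl(\prod_{m=j+1}^{k}T_{h+m}^{n+h-m}\Bigr)X_{h+k}X_{h-k}.
\end{aligned}
$$
In [St] the factor $T_{h+m}^{n+h-m}$ is written cyclically as $T_{h+m}^{h-m}$. For odd $n$ take $0\le h<n$. For even $n$ take $0\le h<n/2$, since replacing $h$ by $h+n/2$ only permutes the quadrics.

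**(2.2) Theorem** (Stevens [St, (2.3)]). *There are holomorphic functions $s_\alpha(T)$ with $s_\alpha(0)=(-1)^{n(\alpha+1)}$ and satisfying (2), for instance those of (1.2), for which the following holds. The quadrics $F^h_{ijk}$ define the versal deformation $\mathcal Y\subset S\times\mathbf P^{n-1}$ of the curve $Y$, over the smooth base $S$. The $F^h_{j-1,j,j+1}$ are a minimal system of generators of its ideal. Moreover the affine cone over $\mathcal Y$ is flat over $S$, and at $P_\nu$ the family is isomorphic over $S$ to $xy=t_\nu$.*

*Proof.* Take the $s_\alpha$ of (1.2). Let $R=\mathbf C\{t_0,\dots,t_{n-1}\}$, with maximal ideal $\mathfrak m$. For each $0\le\nu<n$ let $U_\nu$ be the smooth germ with local ring
$$
B_\nu=\mathbf C\{t_0,\dots,t_{n-1},x,y\}/(xy-t_\nu).
$$
On $U_\nu$ define monomials $e_m$, $m\in\mathbf Z$, by $e_\nu=1$ and, for $p\ge1$,
$$
e_{\nu+p}=x^p\prod_{0<r<p}t_{\nu+r}^{\,p-r},\qquad e_{\nu-p}=y^p\prod_{0<r<p}t_{\nu-r}^{\,p-r}.
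$$
They satisfy $e_{m-1}e_{m+1}=t_me_m^2$ for all $m$; for $m=\nu$ this is the equation $xy=t_\nu$. Put
$$
\xi_\alpha=\sum_{m\equiv\alpha\ ({\rm mod}\ n)}e_m .
$$
These series converge on the unit polydisc, by comparison with geometric series. As $e_{\nu\pm p}\in\mathfrak mB_\nu$ for $p\ge2$, one has modulo $\mathfrak m$
$$
\xi_\nu\equiv1,\qquad \xi_{\nu+1}\equiv x,\qquad \xi_{\nu-1}\equiv y,\qquad \xi_\alpha\equiv0\ \text{ for all other }\alpha. \tag{3}
$$

**Lemma 1.** *On each $U_\nu$ the substitution $X_\alpha=\xi_\alpha$ makes every $F^h_{ijk}$ vanish.*

*Proof.* It is enough to work on the dense set $T\ne0$, where no $e_m$ vanishes. Multiplying the relations $e_{m-1}e_{m+1}=t_me_m^2$ for $a\le m\le b$ gives
$$
e_{a-1}e_{b+1}=T_a^b\,e_ae_b. \tag{4}
$$
For $b=a+n-1$ this says that $e_{a+n}/e_a=T\,e_{a-1+n}/e_{a-1}$. Hence $e_{m+n}=zT^me_m$ with $z=e_n/e_0$. It follows that $e_{\alpha+rn}=e_\alpha(zT^\alpha)^rq^{r(r-1)/2}$, that is,
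$$
\xi_\alpha=e_\alpha\,\theta(-zT^\alpha)\qquad(\alpha\in\mathbf Z).
$$
With $u=-zT^h$ and $E_m=e_{h+m}e_{h-m}$ we therefore have $\xi_{h+m}\xi_{h-m}=E_m\Theta_m(u)$. By (4), and because $T_{h-m+1}^{h+m-1}\,T_{h+m}^{n+h-m}=T$,
$$
T_{h-m}^{h+m}E_m=E_{m+1},\qquad T_{h+m}^{n+h-m}E_m=T\,E_{m-1}.
$$
So the first product in $F^h_{ijk}$ turns $E_i$ into $E_j$, and the second turns $E_k$ into $T^{k-j}E_j$. Thus $F^h_{ijk}(\xi)$ is $E_j$ times the left side of (1). ∎

Let $J\subset R[X_0,\dots,X_{n-1}]$ be the ideal generated by the $F^h_{j-1,j,j+1}$, and let $A=\bigoplus A_d$ be the quotient ring. For $t=0$ the quadric $F^h_{j-1,j,j+1}$ becomes $-X_{h+j}X_{h-j}$. Each generator $X_\alpha X_\beta$ of the ideal of $Y$ occurs in this way exactly once. Indeed, $h$ is the midpoint and $2j$ the length of one of the two arcs from $\alpha$ to $\beta$: for odd $n$ the arc of even length, and for even $n$ the arc with midpoint in $[0,n/2)$. Hence $A/\mathfrak mA$ is the homogeneous coordinate ring of $Y$, and the given generators of $J$ form a minimal system.

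**Lemma 2.** *Each $A_d$ is a free $R$-module. A form belongs to $J$ if and only if it vanishes on every $U_\nu$ under $X_\alpha=\xi_\alpha$.*

*Proof.* The case $d=0$ is clear, so let $d\ge1$. The $nd$ monomials
$$
M_{\beta,r}=X_\beta^{d-r}X_{\beta+1}^r\qquad(0\le\beta<n,\ \ 0\le r<d)
$$
are a basis of $A_d/\mathfrak mA_d$. By Nakayama's lemma they define a surjection $R^{nd}\to A_d$.

Replacing $xy$ by $t_\nu$, one can write an element of $B_\nu$ in exactly one way as $\sum_{p\ge0}c_px^p+\sum_{p>0}c_{-p}y^p$ with $c_p\in R$. For a form $G$ of degree $d$ let $\lambda_{\nu,p}(G)$ be the coefficient of $x^p$ in $G(\xi)\in B_\nu$. By Lemma 1, the $\lambda_{\nu,p}$ with $0\le\nu<n$ and $0\le p<d$ define an $R$-linear map $\lambda\colon A_d\to R^{nd}$.

By (3), the value of $M_{\beta,r}(\xi)$ in $B_\nu/\mathfrak mB_\nu$ is $x^r$ if $\beta=\nu$, it is $y^{d-r}$ if $\beta\equiv\nu-1$, and it is $x^d$ or $0$ otherwise. So the composite $R^{nd}\to A_d\to R^{nd}$ is the identity modulo $\mathfrak m$, and is therefore invertible. As the first map is onto, both maps are isomorphisms. In particular, a form which vanishes on every $U_\nu$ is zero in $A_d$. The converse is Lemma 1. ∎

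By the two lemmas $J$ contains all $F^h_{ijk}$, and both $\mathcal Y$ and its affine cone are flat over $S$.

**Lemma 3.** *The map $(t,x,y)\mapsto(t,(\xi_0:\dots:\xi_{n-1}))$ is an isomorphism from $U_\nu$ onto the germ $(\mathcal Y,P_\nu)$.*

*Proof.* By Lemma 1 it defines a homomorphism of analytic $R$-algebras $\mathcal O_{\mathcal Y,P_\nu}\to B_\nu$. By (3) this is an isomorphism modulo $\mathfrak m$, so it is surjective. As $B_\nu$ is flat over $R$, its kernel $K$ satisfies $K=\mathfrak mK$. Hence $K=0$. ∎

It remains to prove versality. The first order deformations of the nodal curve $Y$ sit in the exact sequence
$$
0\to H^1(Y,\mathcal T_Y)\to T^1_Y\to\bigoplus_\nu T^1_{Y,P_\nu}\to0,
$$
in which each $T^1_{Y,P_\nu}$ is one-dimensional, spanned by $xy=\varepsilon$ [ACG, Ch. XI]. The tangent sheaf $\mathcal T_Y$ is the direct sum, over the $n$ lines, of the sheaves of vector fields vanishing at both vertices. Each summand is $\mathcal O_{\mathbf P^1}$, so $H^1(Y,\mathcal T_Y)=0$. By Lemma 3 the Kodaira–Spencer map sends $\partial/\partial t_\nu$ to the generator of the $\nu$-th summand of $T^1_Y$, so it is bijective.

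The curve $Y$ has a semi-universal deformation, whose base has Zariski tangent space $T^1_Y$ [Gr]. The classifying map from $S$ to this base is bijective on tangent spaces. As $S$ is smooth, it is an isomorphism. This proves the theorem. ∎

**(2.3)** In examples Stevens uses algebraic solutions of (2). The theorem for these follows from the case just proved.

**Proposition.** *The conclusions of Theorem (2.2) hold for any holomorphic germs $s'_\alpha(T)$ which satisfy (2), $s'_\alpha(0)=(-1)^{n(\alpha+1)}$ and $s'_{n-\alpha}=(-1)^ns'_\alpha$.*

*Proof.* The signs cancel in all formulas, so drop them from both $s$ and $s'$. Then all values at $0$ are $1$, and both systems are symmetric under $\alpha\mapsto n-\alpha$. For $\rho,\mu\in\mathbf C\{T\}$ with value $1$ at $0$, put
$$
\tilde s_\alpha(T)=\rho\,\mu^{\alpha(n-\alpha)}s_\alpha(\mu^{-2n}T).
$$
The pair $\tilde s_{k+j}\tilde s_{k-j}$ acquires the factor $\rho^2\mu^{2nk-2k^2-2j^2}$, so $\tilde s$ again satisfies (2). The two products in $F^h_{ijk}$ have degrees $j^2-i^2$ and $n(k-j)-k^2+j^2$ in $t$. Hence the quadrics formed with $\tilde s$ are
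$$
\rho^2\mu^{2nk-2k^2-2i^2}F^h_{ijk}(\mu^{-2}t,X).
$$
The map $t\mapsto\mu^{-2}t$ is a coordinate change on $S$ which multiplies each $t_\nu$ by a unit. So the theorem holds for $\tilde s$.

The quotient $\tilde s_2/\tilde s_1$ equals $\mu^{n-3}(s_2/s_1)(\mu^{-2n}T)$, and $n\ne3$. By the implicit function theorem one can therefore choose first $\mu$ and then $\rho$ such that $\tilde s_1=s'_1$ and $\tilde s_2=s'_2$. I claim that then $\tilde s=s'$.

Suppose $s'_\alpha\equiv\tilde s_\alpha+\sigma_\alpha T^N$ modulo $T^{N+1}$ for all $\alpha$, with constants $\sigma_\alpha$ and $N\ge1$. For $2\le k\le n/2-1$, equation (2) with indices $(0,1,k,k+1)$ is a form of Ward's recurrence [Wa]:
$$
s_k^3s_{k+2}-s_{k+1}^3s_{k-1}=T^{k-1}s_1^3s_{2k+1}.
$$
Both $s'$ and $\tilde s$ satisfy it, so $\sigma_{k+2}-3\sigma_{k+1}+3\sigma_k-\sigma_{k-1}=0$. Since $\sigma_1=\sigma_2=0$, this gives $\sigma_\alpha=c(\alpha-1)(\alpha-2)$ for $1\le\alpha\le\alpha_0:=\lfloor n/2\rfloor+1$. The symmetry $\sigma_{\alpha_0}=\sigma_{n-\alpha_0}$ forces $c=0$, and then all $\sigma_\alpha$ vanish. The claim follows by induction on $N$. ∎

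**(2.4)** *Example:* $n=6$. The only equation (2) is $s_1s_3^3-s_2^4+Ts_1^4=0$. The solution of (1.2) is
$$
s_1=1-T-T^5+\cdots,\qquad s_2=1-T^2-T^4+\cdots,\qquad s_3=1-2T^3+\cdots.
$$
By (2.3) one may also use $s_1=s_3=1$, $s_2=(1+T)^{1/4}$, the solution which [St] attributes to Pellikaan.

## 3. Equations of cusps

**(3.1)** A cusp is a normal surface singularity whose minimal resolution has a cycle of rational curves, possibly a single nodal curve, as exceptional set. Give a smooth component $C$ the weight $-C^2$, and a nodal one the weight $2-C^2$. The cycle of weights determines the singularity [La].

Let $(a_0,\dots,a_{n-1})$ be a cycle of integers $a_\nu\ge2$, not all equal to $2$. Its dual cycle is obtained by replacing each maximal block $(a,2,\dots,2)$, of length $d$ and with $a\ge3$, by the block $(2,\dots,2,d+2)$ of length $a-2$. The cusps of multiplicity $n\ge4$ are those whose weights are dual to such a cycle of length $n$.

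**(3.2) Proposition** (Stevens [St, (3.2)]). *The substitution $t_\nu=X_\nu^{a_\nu-2}$ in the $F^h_{ijk}$ gives generators of the ideal of the cusp whose weights are dual to $(a_0,\dots,a_{n-1})$.*

*Proof.* As in [St] I blow up the origin, now with Lemma 3 supplying the local equations. Let $Z$ be the germ defined by the substituted equations.

The rescaling $X_\alpha\mapsto c_\alpha X_\alpha$, $t_\alpha\mapsto c_{\alpha-1}c_{\alpha+1}c_\alpha^{-2}t_\alpha$ fixes $T$ and multiplies $F^h_{ijk}$ by $c_{h+j}c_{h-j}$. Choose $\nu_0$ with $a_{\nu_0}>2$, and take $c_{\nu_0+\alpha}=\varepsilon^{\alpha(n-\alpha)/2}$ for $0\le\alpha\le n$, with $\varepsilon>0$ small. The substitution then takes the form
$$
t_\nu=\varepsilon_\nu X_\nu^{a_\nu-2}, \tag{5}
$$
with all $\varepsilon_\nu\ne0$, and $\varepsilon_\nu=\varepsilon$ if $a_\nu=2$. So the value $t^\circ$ of $t$ at $X=0$ is close to $0$.

By Lemma 3 the fibre $Y^\circ$ over $t^\circ$ arises from $Y$ by smoothing exactly the nodes $P_\nu$ with $a_\nu=2$. It is a cycle of rational curves, with one component of degree $d$ for each block of length $d$.

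Let $Z'$ be cut out by (5) in the total space of $\mathcal O_{\mathcal Y}(-1)$. The map $Z'\to Z$ is proper. It contracts $Y^\circ$ to the origin and is an isomorphism elsewhere. Locally on $\mathcal O_{\mathcal Y}(-1)$ every $X_\alpha$ is a multiple of the fibre coordinate $w$, so each right side of (5) is constant or divisible by $w$.

At a smooth point of $Y^\circ$ the equations (5) can therefore be solved for all $t_\alpha$, and $Z'$ is smooth. At a node $P_\nu$ take $w=X_\nu$, use Lemma 3, and solve for the $t_\alpha$ with $\alpha\ne\nu$. What remains is
$$
xy=\varepsilon_\nu w^{a_\nu-2},
$$
a point of type $A_{a_\nu-3}$. In both cases $Y^\circ$ is the divisor $w=0$. In particular $Z$ is a surface with an isolated singularity.

The cone over $Y$ is Cohen–Macaulay, since $Y$ is connected and $\dim A_d/\mathfrak mA_d=nd=h^0(\mathcal O_Y(d))$ for $d\ge1$. By flatness the cone over $\mathcal Y$ is Cohen–Macaulay of dimension $n+2$ near the origin, hence at $(t^\circ,0)$. The surface $Z$ is cut out of it by $n$ equations. So $Z$ is Cohen–Macaulay, and therefore normal.

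Resolving the point $A_{a_\nu-3}$ inserts $a_\nu-3$ curves of weight $2$, and $Y^\circ$ pulls back to the reduced exceptional cycle $D$. The normal bundle of $Y^\circ$ in $Z'$ is $\mathcal O(-1)$. So the strict transform $C$ of a component of degree $d$ has $D\cdot C=-d$, which means that its weight is $d+2$. No $(-1)$-curve occurs, and the weights form the dual cycle. ∎
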